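\documentclass[twocolumn,pre]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Maximum Efficiency and Quantum-Classical Threshold of the\\
Photon-Carnot Engine with Cavity Loss and Atomic Dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how efficient a photon-Carnot engine (PCE) can be when its
cavity has a finite quality factor $Q$ and its atoms dephase in transit at a
rate $\gamma$. Within the micromaser master equation we bound the efficiency
over all cycles, field states and coupling pulses. The bound is the exact
optimum at small Rabi angles. It holds at all Rabi angles if no atomic
transition is colder than the entropy sink. We find that (I) the bound
depends on loss and dephasing only through a cooperativity
$C\propto Q/\gamma$, and exceeds the Carnot value exactly when $C$ is above
an explicit threshold; (II) dephasing at a finite rate is not fatal, since
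the optimum approaches the ideal efficiency as $Q^{-1/3}$, with a coefficient
that we calculate; and (III) adding ground levels to the atom raises $C$ by
less than a factor $3/2$.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Atoms with coherence between degenerate ground states can heat a cavity mode
to a temperature $T_\phi$ above the temperature $T_h$ of their populations.
The photon-Carnot engine (PCE) of Scully and co-workers \cite{Scully} uses
such ``phaseonium'' as its fuel. With an entropy sink at $T_l$, its ideal
efficiency $\eta_\phi=1-T_l/T_\phi$ exceeds the Carnot value
$\eta_C=1-T_l/T_h$. The ideal engine has since been related to a general
Carnot theorem \cite{DeLiberato}, extended to multilevel atoms
\cite{Guff,Wang}, and studied in finite time \cite{Guff,Amato}.

Much less is known about the imperfect engine. Quan, Zhang and Sun
\cite{Quan} added cavity loss and a phenomenological decoherence factor
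$\xi$. They evaluated a quasistatic cycle at high temperature and small Rabi
angle, and judged dephasing to be the fatal obstacle. T\"urkpen\c{c}e and
M\"ustecapl{\i}o\u{g}lu \cite{Turk} derived $\xi$ microscopically and
proposed to overcome decoherence with $N$ ground levels. Both works treat a
prescribed cycle, and both count as input only the heat that the field
retains. However, the fuel also pays for the photons that escape. As in any
engine with a heat leak \cite{Gordon}, the efficiency then vanishes in the
quasistatic limit. What is the best efficiency that \emph{any} cycle can
reach, and when does it exceed $\eta_C$? To our knowledge, neither question
has been answered.

Our answer has two parts. The first is a sharp inequality,
Eq.~(\ref{key}), for a single dephasing atom under an arbitrary pulse. It
shows that no strong or shaped pulse outperforms the limit set by weak square
pulses. The second part converts this inequality into limits on the engine:
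the highest cavity temperature (\ref{Tmax}), the highest efficiency
(\ref{main}), the threshold of the quantum-classical transition (\ref{Cc}),
and the approach to the ideal engine (\ref{cube}). No high-temperature
approximation is made.

\section{CAVITY QED MODEL WITH DEPHASING DURING THE TRANSIT}

Each atom has an excited state $|e\rangle$ and $N\geq2$ degenerate ground
states $|g_j\rangle$, resonant with a cavity mode of frequency $\nu$. During
a transit of duration $\tau$ the coupling is
\begin{equation}
H_I=\hbar\lambda(t)|e\rangle\langle B|a+h.c.,\qquad|\lambda(t)|\leq\lambda,
\end{equation}
where $|B\rangle=N^{-1/2}\sum_j|g_j\rangle$. The complex pulse $\lambda(t)$
is otherwise arbitrary. At the same time the atom dephases, with Lindblad
operators $\sqrt\gamma\,|g_j\rangle\langle g_j|$ as in Ref.~\cite{Turk}.
Ground-state coherences thus decay at the rate $\gamma>0$.

The atoms enter in the state $p_e|e\rangle\langle e|+\rho_g$, where $\rho_g$
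acts on the ground levels and
\begin{equation}
\mathrm{Tr}\rho_g=Np_g,\qquad\langle B|\rho_g|B\rangle=(1-\epsilon)p_g .
\end{equation}
For any temperature $T_i$ we write $x_i=\hbar\nu/kT_i$ and
$n_i=1/(e^{x_i}-1)$. The two temperatures of the fuel are defined by
\begin{equation}
p_e=p_ge^{-x_h},\qquad x_\phi=x_h+\ln(1-\epsilon).
\end{equation}
We assume $0<x_\phi<x_h$, that is, $0<\epsilon<1/(n_h+1)$. This is the whole
range in which the coherence $\epsilon$ heats the field to a finite
temperature \cite{Wang}.

For atoms injected at the rate $r$, the field obeys the micromaser equation
\cite{Filipowicz,Quan}
\begin{equation}
\dot\rho=r(M-1)\rho+\kappa(n_w+1)\mathcal D[a]\rho
+\kappa n_w\mathcal D[a^\dagger]\rho. \label{master}
\end{equation}
Here $M$ is the exact map of one transit,
$\mathcal D[a]\rho=a\rho a^\dagger-\{a^\dagger a,\rho\}/2$, and
$\kappa=\nu/Q$. The walls have thermal occupation $n_w\leq n_h$. The mean
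number of atoms in the cavity is limited by $r\tau\leq f$.
Reference~\cite{Quan} has $N=2$, $n_w=0$ and $f=1$.

Equation (\ref{master}) treats the transits as separate events, short
compared with the photon lifetime. All our results are statements about this
model. We allow $M$ to be an average over pulses, with $\tau$ replaced by its
mean. Our upper bounds therefore also cover a velocity spread and noise in
the energy of $|e\rangle$, which only adds a random phase to $\lambda(t)$.

A transit leaves invariant the space spanned by $|e,m-1\rangle$ and the
$|g_j,m\rangle$. Let $X(s)$ be the projector on $|e,m-1\rangle$, evolved in
the Heisenberg picture backward from the exit over a time $s/\gamma$. Then
$X\geq0$ and $\mathrm{Tr}X=1$. Substitution in the adjoint Lindblad equation
gives
\begin{equation}
X=\frac wN\mathbb I+Y,\qquad
Y=\begin{pmatrix}v&-ic\\ ic^*&d\end{pmatrix},
\end{equation}
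where $Y$ acts on $\{|e,m-1\rangle,|B,m\rangle\}$ and
\begin{align}
v'&=-2\mathrm{Re}(\omega^*c)-d/N, & c'&=\omega(v-d)-c/2,\notag\\
d'&=2\mathrm{Re}(\omega^*c)-d, & w'&=d. \label{ode}
\end{align}
Initially $v=1$ and $c=d=w=0$. The drive is
$\omega(s)=\sqrt m\,\lambda(\tau-s/\gamma)/\gamma$, so
$|\omega|\leq\Omega\equiv\sqrt m\,\lambda/\gamma$.

Put $u=d+w=1-X_{ee}\geq0$. With $s=\gamma\tau$, the probabilities for the
field to gain and to lose a photon in one transit are
\begin{equation}
p_{m-1\to m}=p_eu,\qquad p_{m\to m-1}=p_g(u-\epsilon d). \label{prob}
\end{equation}
The decoherence factor of Ref.~\cite{Quan} is therefore $\xi=d/u$.

The \emph{small-angle model} keeps only the lowest order in $\omega$. It sets
$v-d=1$ in the equation for $c$, so that $d=|c|^2\geq0$. For a square pulse
it gives $d=\Omega^2D(s)$ and $u=\Omega^2U(s)$, with
\begin{align}
D(s)&=4(1-e^{-s/2})^2,\notag\\
U(s)&=D(s)+\int_0^sD=4s-8(1-e^{-s/2}).
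\end{align}
Note that $D'=2\sqrt D-D$ and $s^2-s^3/6\leq U\leq s^2$. We now show in three
steps that these functions control every solution of the exact
Eqs.~(\ref{ode}).

Firstly, we construct a monotonic quantity. This is needed because $d$ can
become negative at large angles, so that $w$ can decrease. The function
$E=|c|^2-vd=-\det Y$ satisfies
\begin{equation}
E'=-E+d^2/N,\qquad E(0)=0, \label{E}
\end{equation}
so $E\geq0$. Hence $Y$ has eigenvalues $y_+\geq0$ and $-y_-\leq0$, and
$-y_-\leq d\leq y_+$. Their separation $R=y_++y_-$ is positive, because $Y$
solves a homogeneous linear equation and cannot vanish. The weight of
$|B,m\rangle$ in the upper eigenvector is $\alpha=(y_-+d)/R$, and
\begin{equation}
d=\alpha y_+-(1-\alpha)y_-,\qquad|c|^2=R\alpha(y_+-d).
\end{equation}
The drive only rotates $Y$. Applying first-order perturbation theory to the
other terms of Eqs.~(\ref{ode}) gives the exact derivatives
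\begin{align*}
y_+'&=-\alpha y_+-(1-\alpha)d/N,\\
y_-'&=-(1-\alpha)y_-+\alpha d/N.
\end{align*}
Their sum is $-\alpha(y_+-d/N)-(1-\alpha)(y_-+d/N)\leq0$. Thus $R$ never
increases, and $R\leq1$. Moreover $\tilde w=w-y_-$ starts at zero and obeys
\begin{equation}
\tilde w'=\alpha(y_+-d/N)\geq0. \label{mono}
\end{equation}
When $d\geq0$ we have $\alpha y_+\geq d$ and, since $N\geq2$,
$(y_+-d/N)^2\geq y_+(y_+-d)$. Therefore
\begin{equation}
(\tilde w')^2\geq d\,\alpha(y_+-d)\geq d|c|^2\qquad(d\geq0). \label{cost}
\end{equation}

Secondly, we bound $c$ at the times when $d$ equals its running maximum
$\hat d(s)=\max_{s'\leq s}d(s')\geq0$. Let $s_0\leq\infty$ be the first time
at which $y_+=y_-$. Before $s_0$, a negative $d$ satisfies
$d^2\leq y_-^2\leq E$, and then $E'\leq0$. A nonnegative $d$ gives
$E'\leq-E+\hat d^2/N$. So $E$ cannot grow while it exceeds the nondecreasing
function $\hat d^2/N$, and $E\leq\hat d^2/N$ up to $s_0$. After $s_0$,
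\begin{equation*}
d^2\leq R(s_0)^2=4E(s_0)\leq4\hat d^2/N,
\end{equation*}
and Eq.~(\ref{E}) gives $E'\leq-E+\hat d^2$. Hence $E\leq\hat d^2$ at all
times. Since $v+d\leq R\leq1$, it follows that
\begin{equation}
|c|^2=E-d^2+(v+d)d\leq d\quad\text{when }d=\hat d. \label{record}
\end{equation}

Thirdly, we define $\sigma(s)$ by $\hat d=\Omega^2D(\sigma)$. At almost every
$s$, either $\sigma'=0$, or else $d=\hat d>0$ and $d'=\hat d'$. In the latter
case $\beta=|c|/\sqrt d$ is at most $1$ by Eq.~(\ref{record}), so
\begin{equation*}
\hat d'\leq2\Omega\beta\sqrt d-d
\leq\beta(2\Omega\sqrt d-d)=\beta\,\Omega^2D'(\sigma).
\end{equation*}
Thus $\sigma'\leq\beta\leq1$. In particular $\sigma\leq s$, so $\hat d$ stays
below $4\Omega^2$ and $\sigma$ remains defined. Equations (\ref{mono}) and
(\ref{cost}) give $\tilde w'\geq\Omega^2D(\sigma)\sigma'$ in both cases.
Integrating and using $w\geq\tilde w$, we obtain
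\begin{equation}
d\leq\Omega^2D(\sigma),\qquad
\Omega^2\!\int_0^\sigma\!D\leq w\leq\Omega^2\!\int_0^s\!D. \label{compare}
\end{equation}
The last inequality follows from $w'=d\leq\Omega^2D(s)$.

We now introduce the gain function
\begin{equation}
G(\theta)=\sup_{s>0}G_s(\theta),\qquad
G_s(\theta)=\frac{D(s)-\theta U(s)}{s}.
\end{equation}
It is convex, vanishes for $\theta\geq1$, and is positive and strictly
decreasing for $\theta<1$. Its value $G_0=G(0)\approx0.8145$ is attained
where $e^{s/2}=1+s$, at $s\approx2.51$.

Write $d-\theta u=(1-\theta)d-\theta w$. By Eq.~(\ref{compare}), this is at
most $\Omega^2\sigma G_\sigma(\theta)$ for $0\leq\theta\leq1$, and at most
$\Omega^2sG_s(\theta)$ for $\theta<0$. For $\theta>1$ it equals
$-w-(\theta-1)u\leq0$. We conclude that \emph{for every pulse, transit time
and photon number, and every real $\theta$,}
\begin{equation}
d-\theta u\leq\frac{m\lambda^2\tau}{\gamma}\,G(\theta). \label{key}
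\end{equation}

Weak square pulses approach equality. Indeed, $1-(v-d)=u+X_{BB}$ lies between
$0$ and $2u\leq2\Omega^2s^2$. For $\omega=\Omega$, the variable $c$ therefore
lies below its small-angle value by at most $2\Omega^3s^3/3$. Since
$u'=2\Omega c$,
\begin{equation}
\Omega^2U(s)-\Omega^4s^4/3\leq u\leq\Omega^2U(s). \label{ulow}
\end{equation}
We combine this with $d-\theta u=(1-\theta)u-w$ and the upper bound on $w$.
For $\theta\leq1$ the result is
\begin{equation}
d-\theta u\geq\Omega^2sG_s(\theta)-(1-\theta)\Omega^4s^4/3. \label{low}
\end{equation}

\section{HIGHEST EFFECTIVE TEMPERATURE OF THE STATIONARY PHOTON FIELD}

The populations $P_m=\langle m|\rho|m\rangle$ obey a closed birth-death
equation. We assign to each transition the inverse temperature
$x_m=\ln(P_{m-1}/P_m)$, for $m\geq1$, and define
\begin{equation}
\theta(x)=\frac{1-e^{x-x_h}}{\epsilon},\qquad\ell(x)=n_w+1-n_we^x .
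\end{equation}
By Eq.~(\ref{prob}), the net upward current supplied by the atoms and the net
downward current due to loss are
\begin{align}
J_m&=rp_g\epsilon P_m[d-\theta(x_m)u],\notag\\
L_m&=\kappa mP_m\ell(x_m). \label{currents}
\end{align}
Inequality (\ref{key}) and $r\tau\leq f$ give
\begin{equation}
J_m\leq\kappa mP_m\Phi(x_m),\qquad\Phi(x)=C\epsilon\,G(\theta(x)),
\label{gain}
\end{equation}
with the cooperativity
\begin{equation}
C=\frac{fp_g\lambda^2}{\kappa\gamma}=\frac{fp_g\lambda^2Q}{\nu\gamma}.
\label{C}
\end{equation}

The function $\Phi$ vanishes for $x\leq x_\phi$ and increases without bound
for $x>x_\phi$. The function $\ell$ is nonincreasing, with $\ell(x_\phi)>0$.
Hence the equation
\begin{equation}
\Phi(x_*)=\ell(x_*)
\end{equation}
has a unique root, and $x_*>x_\phi$. In a stationary state $J_m=L_m$ for
every $m$, which forces $x_m\geq x_*$. Summing
$mP_m\leq e^{-x_*}mP_{m-1}$ gives $\langle n\rangle\leq1/(e^{x_*}-1)$.
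Therefore \emph{at any Rabi angle the effective temperature $T'$, defined
from $\langle n\rangle$ by the Bose formula, obeys}
\begin{equation}
T'\leq\hbar\nu/kx_*. \label{Tmax}
\end{equation}

The bound is sharp. Choose a square pulse whose $s=\gamma\tau$ is optimal, or
nearly so, for $G(\theta(x_*))$, and let $\lambda/\gamma\to0$ at fixed $C$.
By Eq.~(\ref{low}) each $x_m$ comes arbitrarily close to $x_*$. The mean
photon number follows by dominated convergence, as $P_m\leq e^{-mx_*}$.

In particular, $x_*<x_h$ is equivalent to
\begin{equation}
G_0\epsilon C>1-n_w/n_h .
\end{equation}
If this condition fails, no pulse can make the stationary field hotter than
$T_h$.

\section{OPTIMAL THERMODYNAMIC CYCLE AND THE QUANTUM-CLASSICAL TRANSITION}

We now put the walls at the temperature $T_l\leq T_h$ of the sink, so that
$n_w=n_l$. Colder walls would be a second, better sink. A cycle is any
periodic sequence of strokes of two kinds.

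In a \emph{hot stroke} the field follows Eq.~(\ref{master}) at the frequency
$\nu$. Its state is arbitrary, with finite energy, and the rate and pulse may
change in time. In a \emph{return stroke} no fuel is injected. The field may
then be driven in any way and coupled to the sink and to auxiliary systems,
including quantum memories. We require only the second law \cite{Esposito}:
the work extracted in a return stroke is at most the decrease of the free
energy $F=\langle H\rangle-T_lS$ of the field and auxiliaries. The
auxiliaries are idle during hot strokes, and the joint state is restored
after each cycle.

The efficiency is $\eta=W/Q_{in}$, where
\begin{equation}
Q_{in}=\hbar\nu\int dt\sum_m\max(J_m,0). \label{Qin}
\end{equation}
When the fuel feeds every transition, this is simply the energy lost by the
atoms. We do not offset opposite currents, because $\xi$ depends on $m$ and
different transitions see reservoirs of different temperatures. We denote the
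supremum of $\eta$ over all cycles by $\eta_{\max}$.

At finite Rabi angles we assume that
\begin{equation}
1+\epsilon/(N-1)\leq e^{x_l-x_h}. \label{sink}
\end{equation}
This says that the dark ground states, of mean population
$p_g[1+\epsilon/(N-1)]$, are not colder than the sink relative to
$|e\rangle$. It holds for every allowed $\epsilon$ if $T_l\leq T_h/2$. In the
small-angle model we shall need neither this assumption nor the separate
counting in Eq.~(\ref{Qin}).

The work per cycle is at most the free energy gained in the hot strokes. The
total free energy is the sum of four terms: that of the populations $P_m$,
that of the auxiliaries, $kT_l$ times the mutual information between field
and auxiliaries, and $kT_l$ times the relative entropy between $\rho$ and its
diagonal part \cite{Lostaglio}. The second term is constant in a hot stroke.
The last two cannot increase, because Eq.~(\ref{master}) acts on the field
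alone and commutes with phase rotations. Differentiating the first term and
collecting the result by transitions \cite{Schnakenberg}, we obtain
\begin{align}
W&\leq\hbar\nu\int dt\sum_m\varphi_m,\notag\\
\varphi_m&=(J_m-L_m)(1-x_m/x_l). \label{work}
\end{align}
To justify the infinite sum, truncate $\sum_mP_m(\ln P_m+mx_l)$ at $m=K$. The
rates are $O(K)$, so the boundary term in its derivative is at most a
constant times $Ke^{-Kx_l}+K^2P_{K+1}$. Finite energy makes the time integral
of this term vanish along a subsequence of $K$.

We bound each $\varphi_m$ separately. The condition $X_{BB}\geq0$ reads
$d\geq-u/(N-1)$. If $x_m\geq x_l$, Eqs.~(\ref{currents}) and (\ref{sink})
then give $J_m\geq0\geq L_m$, so $\varphi_m\leq0$. If $x_m<x_l$, then
$\varphi_m$ is positive only when $J_m>L_m>0$. In that case Eq.~(\ref{gain})
gives $x_m>x_*$ and
\begin{equation*}
\frac{\varphi_m}{J_m}\leq\Big(1-\frac{x_m}{x_l}\Big)
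\Big(1-\frac{\ell(x_m)}{\Phi(x_m)}\Big).
\end{equation*}
We arrive at our main result: \emph{every cycle, with any pulses and at any
Rabi angle, satisfies}
\begin{equation}
\boxed{\;\eta\leq\eta_*\equiv\max_{x_*\leq x\leq x_l}
\Big(1-\frac{x}{x_l}\Big)
\Big(1-\frac{\ell(x)}{C\epsilon\,G(\theta(x))}\Big)\;} \label{main}
\end{equation}

In the small-angle model the rates are proportional to $m$. Then
$\varphi_m=m\psi(P_{m-1},P_m)$, where
\begin{equation*}
\psi(p,q)=(A_+p-A_-q)\Big(1-\frac{\ln(p/q)}{x_l}\Big),\quad A_\pm\geq0.
\end{equation*}
This function is concave and homogeneous of degree one, so
$\sum_m\varphi_m\leq\psi(\langle n\rangle+1,\langle n\rangle)$. The right
side is the value for the thermal state of equal energy, which also has the
same total currents $J=\sum_mJ_m$ and $L=\sum_mL_m$. Inequality (\ref{key})
survives the limit of weak pulses, so the argument above applies directly to
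$J$ and $L$. The property $d\geq0$ takes the place of Eq.~(\ref{sink}). Hence
in this model Eq.~(\ref{main}) holds for all $T_l\leq T_h$, even with the
smaller heat input $\hbar\nu\int\max(J,0)\,dt$.

To reach the bound we use an Otto cycle with a short hot stroke. Cycles of
this type are known to maximize the power of two-level engines \cite{Erdman}.
Let $x$ be a maximizer in Eq.~(\ref{main}), and put $n=1/(e^x-1)$ and
$\theta=\theta(x)$. The field is first thermalized with the sink at the
frequency $\nu x/x_l$, and then compressed to $\nu$. At this point all
$x_m=x$. Next it is heated by square pulses with $\gamma\tau=s$ and
$r=f/\tau$, and finally expanded again. As in Ref.~\cite{Quan}, the two
adiabatic strokes preserve the photon number.

Each photon retained in the hot stroke yields the work $\hbar\nu(1-x/x_l)$.
As the stroke is shortened, the efficiency therefore tends to
\begin{equation}
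\Big(1-\frac{x}{x_l}\Big)\frac{J-L}{\sum_m\max(J_m,0)}. \label{otto}
\end{equation}
Here $L=\kappa n\ell(x)$, and the denominator is at most $\kappa n\Phi(x)$.
Equation (\ref{low}) and $\langle m^2\rangle=n(2n+1)$ give
$J\geq\kappa n\Phi(x)(1-\chi)$, where
\begin{equation}
\chi=1-\frac{G_s(\theta)}{G(\theta)}
+\frac{(1-\theta)s^3(2n+1)}{3G(\theta)}\frac{\lambda^2}{\gamma^2}.
\end{equation}
Consequently
\begin{equation}
\eta_*-\chi\leq\eta_{\max}\leq\eta_*. \label{sandwich}
\end{equation}
We can choose $s$ to make $1-G_s/G$ arbitrarily small. The last term of
$\chi$ is absent in the small-angle model, so \emph{in that model
$\eta_{\max}=\eta_*$ exactly}. In the full model $\eta_{\max}\to\eta_*$ as
$\lambda/\gamma\to0$ at fixed $C$. No bound in terms of $C$ can therefore be
better than Eq.~(\ref{main}). We now draw its consequences.

Firstly, we locate the quantum-classical transition. The expression maximized
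in Eq.~(\ref{main}) exceeds $\eta_C=1-x_h/x_l$ exactly when
$(x_l-x)\ell(x)<(x_h-x)\Phi(x)$. Hence $\eta_*>\eta_C$ if and only if
\begin{equation}
C>C_c\equiv\inf_{x_\phi<x<x_h}
\frac{(x_l-x)\,\ell(x)}{(x_h-x)\,\epsilon\,G(\theta(x))}. \label{Cc}
\end{equation}
For $C\leq C_c$ no cycle beats the Carnot value. For $C>C_c$ the Otto cycle
does so at sufficiently small angles.

A simple estimate of $C_c$ follows from three inequalities. On the interval
in Eq.~(\ref{Cc}) we have $G\leq G_0$ and
$(x_l-x)^2\geq4(x_l-x_h)(x_h-x)$. Also $\ell(x)\geq1-x/x_l$ by concavity.
Together they give
\begin{equation}
C_c\geq\frac{4\eta_C}{G_0\epsilon}\geq4.9\,\eta_C(n_h+1). \label{simple}
\end{equation}

For a single bath, $T_l=T_h$, the threshold vanishes. In the small-angle
model the PCE then delivers work at every $C>0$. Expanding
Eq.~(\ref{main}) about $x=x_l$ gives
$\eta_*\simeq G_0\epsilon C/[4x_l(n_l+1)]$ as $C\to0$.

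Secondly, we let $Q\to\infty$ with the atoms fixed. For small $s$,
\begin{equation*}
G_s(\theta)=(1-\theta)s-(1/2-\theta/6)s^2+O(s^3).
\end{equation*}
The ratio $D/U$ approaches $1$ only as $s\to0$, so the optimal $s$ tends to
zero as $\theta\to1$. It follows that $s\simeq3(1-\theta)/2$ and
$G\simeq3(1-\theta)^2/4$. With $x=x_\phi+\delta$ we have
$1-\theta=(1-\epsilon)(e^\delta-1)/\epsilon$ and
\begin{equation}
\eta_\phi-\eta_*=\min_\delta\Big[\frac{\delta}{x_l}
+\Big(1-\frac{x}{x_l}\Big)\frac{\ell(x)}{\Phi(x)}\Big]. \label{deficit}
\end{equation}
Both terms are nonnegative and the minimum tends to zero as $C\to\infty$, so
the optimal $\delta$ tends to zero. The second term is then asymptotic to
$A/\delta^2$, with
$A=4\eta_\phi\ell(x_\phi)\epsilon/[3C(1-\epsilon)^2]$. The minimum lies at
$\delta^3\simeq2Ax_l$.

At this point $s=O(C^{-1/3})$, and hence $\chi=O(C^{-2/3})$. By
Eq.~(\ref{sandwich}), \emph{for any fixed $\lambda/\gamma$ the true optimum
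obeys}
\begin{equation}
\eta_\phi-\eta_{\max}\simeq
\left[\frac{9\,\eta_\phi\,\epsilon\,(1-n_l/n_\phi)}
{x_l^2\,(1-\epsilon)^2\,C}\right]^{1/3}\propto Q^{-1/3}. \label{cube}
\end{equation}
Here $\simeq$ means that the ratio of the two sides tends to $1$. Dephasing
at a finite rate thus does not destroy the PCE. A shorter transit preserves
the coherence, and the better cavity makes up for the weaker pumping. The
recovery is, however, much slower than the $Q^{-1}$ law that the quasistatic
formula of Ref.~\cite{Quan} gives at fixed $\xi$ and $\tau$.

Finally, we treat all ratios $\lambda/\gamma$ uniformly. Put
\begin{equation}
\Delta=C^{-1/3}+(\kappa/f\lambda)^{1/2}.
\end{equation}
Below, $K_1,K_2,\dots$ are positive constants that depend only on $N$,
$\epsilon$, $x_h$ and $x_l$, and $\Delta$ is smaller than such a constant.

We have $d\leq u\leq\min(1,m\lambda^2\tau^2)\leq m\lambda\tau$. Thus
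Eq.~(\ref{gain}) also holds with $\Phi$ replaced by
$(f\lambda/\kappa)p_g\epsilon\max(1-\theta,0)$, and so does the efficiency
bound. In Eq.~(\ref{deficit}) the second term is then at least
$K_1\kappa/(f\lambda\delta)$ for $\delta\leq(x_l-x_\phi)/2$. The deficit is
therefore at least $K_2(\kappa/f\lambda)^{1/2}$, as well as at least
$K_2C^{-1/3}$.

For the converse we run the Otto cycle at $x=x_\phi+\Delta$. We use square
pulses with $\tau$ uniformly distributed on $[0,\tau_0]$, where
\begin{equation*}
\tau_0=\min\{1/\lambda,\,(1-\theta)/2\gamma\},\qquad r=2f/\tau_0.
\end{equation*}
Let a bar denote the average over $\tau$. Since $w'=d\leq u$, we have
$\bar w\leq\gamma\tau_0\bar u$. Hence
$\bar d-\theta\bar u\geq(1-\theta)\bar u/2$, and every $J_m$ is nonnegative.
For $m=1$, Eq.~(\ref{ulow}) gives $u\geq\lambda^2\tau^2/2$, so
$J\geq J_1\geq K_3f\lambda^2\tau_0\Delta$. It follows that
\begin{equation*}
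\frac LJ\leq K_4\Big(\frac{\kappa}{f\lambda\Delta}
+\frac1{C\Delta^2}\Big)\leq2K_4\Delta .
\end{equation*}
Inserting this in Eq.~(\ref{otto}), we conclude that
\begin{equation}
K_5\Delta\leq\eta_\phi-\eta_{\max}\leq K_6\Delta .
\end{equation}
This fixes the order of the deficit from weak to strong coupling. When
dephasing is negligible, the cube-root law gives way to a square-root law.

\section{EXPERIMENTAL FEASIBILITY}

Firstly, we ask what additional ground levels can achieve. If each transition
has the coupling $g$, then $\lambda=g\sqrt N$, while $p_g=1/(N+e^{-x_h})$.
Hence
\begin{equation}
C=\frac{fg^2}{\kappa\gamma}\,\frac{N}{N+e^{-x_h}}.
\end{equation}
At given $\epsilon$, the optimum $\eta_*$ depends on $N$ only through this
expression, and every allowed $\epsilon$ is already available for $N=2$. At
small angles, therefore, a three-level fuel with the same $g$, $\gamma$ and
$\epsilon$ matches any such multilevel fuel once $Q$ is raised by the factor
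$1+e^{-x_h}/2<3/2$. The $N^2$ gain of Ref.~\cite{Turk} refers to a fixed,
small coherence per pair of levels. It is a way of increasing $\epsilon$, and
it does not lift this limit.

Secondly, we take the orders of magnitude quoted in Ref.~\cite{Quan}. They
give $\lambda^2/\kappa\sim10^{10}$~s$^{-1}$ for the optical and circuit
systems and $10^7$~s$^{-1}$ for the microwave system. For $n_h=10^2$ and
$T_l=T_h/2$, Eq.~(\ref{simple}) requires $C\gtrsim250$. With $f\leq1$ and
$p_g\approx1/3$, no cycle beats the Carnot value if $\gamma$ is much above
$10^7$~s$^{-1}$ in the first two systems, or $10^4$~s$^{-1}$ in the third.

Thirdly, fewer thermal photons relax the requirement. Take $N=2$, $n_h=1$,
$T_l=T_h/2$ and $\epsilon=1/4$, so that $\eta_C=0.5$ and
$\eta_\phi\approx0.71$. The trial values $e^x=15/8$ and $s=1.6$ give
$\theta=1/4$, $\ell=17/24$ and $G\geq0.446$. Equations (\ref{Cc}) and
(\ref{simple}) then yield $9.8<C_c<75$. At small angles,
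$f\lambda^2/\kappa\gamma\geq190$ is thus sufficient to exceed the Carnot
efficiency, even though each transit lasts longer than the dephasing time.

\section{CONCLUSIONS}

We have obtained a sharp limit on the efficiency of the PCE with both
decoherence mechanisms present. Loss and dephasing enter this limit only
through the product $\kappa\gamma$. The quantum-classical transition occurs
at the cooperativity $C_c$, below which neither strong pulses, nonclassical
field states nor quantum memories can restore an efficiency above $\eta_C$.
For given atoms, the optimum approaches the ideal efficiency as $Q^{-1/3}$.

As in Refs.~\cite{Scully,Quan}, the efficiency does not include the cost of
preparing the coherence, so there is no conflict with the second law. We have
not optimized the power. Atomic decay, correlations between atoms, and the
efficiency at finite Rabi angles outside the range (\ref{sink}) are not
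covered by our results.

\end{document}
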